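\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\renewcommand{\P}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Rev}{\mathrm{Rev}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Deciding palindromic and factor properties\\ of infinite words of linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal\'a\v zi, Mas\'akov\'a and Pelantov\'a bounded the palindromic complexity of a uniformly recurrent word by the first difference of its factor complexity, and examined family by family when the bound is attained. We give an algorithm for this question, and for every other question that can be stated in first-order logic with equality and reversal of factors. For each $r$, the theory of all Arnoux--Rauzy words on $r$ letters is decidable. So are the theories of all codings of regular $r$-interval exchanges and of all dendric words on $r$ letters. A statement holds throughout one of these classes as soon as it holds for the morphic members. The theory of an aperiodic fixed point of a primitive substitution is decidable as well, with no Pisot hypothesis. In particular its richness is decidable and its palindromic defect is computable. Comparison of lengths cannot be added to the logic, since it makes the theory of one such fixed point undecidable.
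\end{abstract}

\section{Introduction}

The palindromes of an infinite word say a good deal about the word. Their number characterizes sturmian words~\cite{DP}, and long palindromes lead to singular continuous spectrum in models of quasicrystals~\cite{HKS}. Write $\C(n)$ for the number of factors of length $n$, $\P(n)$ for the number of palindromes among them, and $\Delta\C(n)=\C(n+1)-\C(n)$. Bal\'a\v zi, Mas\'akov\'a and Pelantov\'a~\cite{BMP} proved that
\begin{equation}\label{eq:bmp}
\P(n)+\P(n+1)\le\Delta\C(n)+2
\end{equation}
for uniformly recurrent words whose language is closed under reversal. Recent comparisons of the two functions can be found in~\cite{KiKw,Sh26}. For a language closed under reversal, equality holds in~\eqref{eq:bmp} for all $n$ exactly when the word is \emph{rich}~\cite{BDGZ}. This means that each prefix of length $n$ contains $n+1$ different palindromes, the empty one included.

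Which words attain the equality? In~\cite{BMP} it is established for Arnoux--Rauzy words, complementation-symmetric sequences, certain words coding $\beta$-integers, and codings of symmetric interval exchanges. Each family has its own proof, and new examples still call for new arguments, see for instance~\cite{CMP}. The same is true of most questions about special factors, return words and repetitions in these families. Our aim is to replace such arguments by a single algorithm. We begin with the notions needed to say what it decides.

Let $u=u_0u_1\cdots$ be an infinite word over a finite alphabet $\A$. We put $u[i,j)=u_i\cdots u_{j-1}$ and write $\overline w$ for the reversal of $w$. A factor $w$ is \emph{left special} if $aw$ is a factor for at least two letters $a$; \emph{right special} is defined symmetrically. The word $u$ is \emph{aperiodic} if it is not eventually periodic. It is \emph{morphic} if it is the letter-to-letter image of a fixed point $\sigma^\omega(a)$ of a substitution $\sigma$.

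A \emph{formula} is built with Boolean connectives and quantifiers over $\N=\{0,1,\dots\}$ from the relations $i<j$, $u_i=a$, and
\[
\Eq_\theta(i,j,k,l):\ u[i,j)=\theta\bigl(u[k,l)\bigr),\qquad
\Rev_\theta(i,j,k,l):\ u[i,j)=\theta\bigl(\overline{u[k,l)}\bigr).
\]
Here $\theta$ is a permutation of $\A$, omitted when it is the identity, and the last two relations include the conditions $i\le j$, $k\le l$. A \emph{sentence} is a formula without free variables. The \emph{theory} of a word, or of a class of words, is the set of sentences true in all the words concerned.

Formulas can quantify over factors, concatenate them and reverse them. For example, by~\cite{DJP}, richness is the sentence
\begin{equation}\label{eq:rich}
\forall j>0\ \exists i<j\ \bigl[\,\Rev(i,j,i,j)\wedge\forall k,l\ (\Eq(i,j,k,l)\to l\ge j)\,\bigr],
\end{equation}
which says that each nonempty prefix ends in a palindrome not seen before. Uniform recurrence says that for each factor $w$ some prefix contains all factors avoiding $w$. Aperiodicity, closure under reversal, the existence of arbitrarily long palindromes, the avoidance of a pattern, and the property that every factor has exactly $m$ return words are sentences too.

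The known way of deciding such sentences passes through addition of positions. It works for automatic sequences, and more generally in numeration systems of Pisot type, where addition is performed by a finite automaton~\cite{BH,Sh}. Richness of automatic sequences is decided in this way in~\cite{SS}. The method has also been extended to an uncountable family.

\begin{theorem}[\cite{HMOSSS}]\label{thm:sturm}
The first-order theory of the class of all sturmian words, with addition of positions, is decidable.
\end{theorem}

As far as we know, no such result was available for Arnoux--Rauzy words or interval exchanges on three or more letters, nor for general primitive substitutions. Monadic second-order properties are decidable for morphic and for Arnoux--Rauzy words~\cite{CT,BKV}, but that logic has no means of comparing two distant factors. We shall see that addition is the real obstacle, and that factors can be compared without it.

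A \emph{run of period $q$} is an interval $[b,e)\subset\N$ such that $u[b,e)$ has least period $q$, $e-b\ge2q$, and the interval cannot be enlarged without losing the period $q$. All runs of an aperiodic word are finite.

\begin{definition}
An aperiodic word is \emph{$K$-tame} if $\C(n)\le Kn$ for all $n\ge1$ and, for each $q$, its runs of period $q$ have at most $K$ different lengths. It is \emph{tame} if it is $K$-tame for some $K$.
\end{definition}

The lengths themselves are not restricted, so a tame word may contain arbitrarily high powers. Section~\ref{sec:proof} proves our main result.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] There is an algorithm which, given $\A$, $K$ and sentences $\chi,\varphi$ such that every word satisfying $\chi$ is $K$-tame, decides whether every word satisfying $\chi$ satisfies $\varphi$.
\item[(ii)] A sentence that holds in some tame word holds in some morphic word.
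\end{itemize}
\end{theorem}

In Section~\ref{sec:examples} we check the hypothesis for the classical families.

\begin{corollary}\label{cor:classes}
For every $r\ge2$, each of the following classes has a decidable theory: the Arnoux--Rauzy words on $r$ letters, the complementation-symmetric sequences, the dendric words on $r$ letters, and the words coding regular $r$-interval exchanges with a given permutation. A sentence holds throughout one of these classes if and only if it holds for all its morphic members.
\end{corollary}

Section~\ref{sec:subst} treats individual words.

\begin{theorem}\label{thm:subst}
There is an algorithm which, given a primitive substitution $\sigma$ with a fixed point $x$, a letter-to-letter map $\tau$ such that $u=\tau(x)$ is aperiodic, and a sentence $\varphi$, decides whether $u$ satisfies $\varphi$. In particular, one can decide whether $u$ is rich. One can also compute its palindromic defect, finite or infinite.
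\end{theorem}

Section~\ref{sec:limits} shows that the condition on runs, the primitivity and the absence of addition are all needed.

Several ingredients come from earlier work. Automata with advice are studied in~\cite{KRSZ,AGR}. Verifying factor equality by its recursion is an idea of~\cite{KSS}, and large exponents are written in binary in~\cite{HMOSSS}. Our marks resemble the synchronizing sets of~\cite{KK} and the decompositions of~\cite{Es}. The new step is that, in a numeration built from these marks, the comparison of two factors passes only a bounded amount of information from one scale to the next.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first reduce the theorem to an existence statement in which nothing has to be computed from the word.

Let $\D_N$ be the set of sequences $(d_0,d_1,\dots)$ of digits $0\le d_t<N$ with finitely many nonzero terms. Two such sequences are ordered by the highest digit in which they differ. Each element has finitely many predecessors, so every infinite subset of $\D_N$ is ordered like $\N$.

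Cutting at level $t$ splits a tuple of sequences into its \emph{low part}, the digits of index less than $t$, and its \emph{high part}. A set $X\subset\D_N^m$ is \emph{$N$-thin} if for every $t$ it is a union of at most $N$ sets of the form $L\times H$, where $L$ is a set of low parts and $H$ a set of high parts. An \emph{$N$-presentation} of $u$ is an increasing map $\N\to\D_N$ under which the images of $\N$, of the sets $\{i\mid u_i=a\}$, and of all the relations $\Eq_\theta$, $\Rev_\theta$ are $N$-thin.

We use two published results. B\"uchi's theorem~\cite{Bu} gives an algorithm that decides whether a monadic second-order formula over $(\N,<)$, whose free variable is a sequence over a finite alphabet, has a solution. If it has one, the algorithm finds an eventually periodic solution. Rigo's theorem~\cite{Ri} concerns an infinite regular language, partitioned into finitely many regular parts and listed by length and then lexicographically. It says that the sequence recording the part to which each word belongs is morphic.

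\begin{lemma}\label{lem:advice}
There is an algorithm which, given $\A$, $N$ and a sentence $\varphi$, returns one of the following two statements, and is always right: some morphic word satisfies $\varphi$; no word with an $N$-presentation satisfies $\varphi$.
\end{lemma}

\begin{proof}
Let $X\subset\D_N^m$ be $N$-thin. The \emph{residual} of a low part is the set of high parts that complete it to an element of $X$. It is a union of some of the sets $H$, so there are at most $2^N$ residuals at each level. Number them from 1. The residual at level $t+1$ is determined by the residual at level $t$ and the digits of index $t$. Let $\alpha_t$ record this transition table, together with the set of residuals at level $t$ that contain the zero high part. Call these residuals final. The symbols $\alpha_t$ come from a finite alphabet depending only on $N$ and $m$.

Conversely, any sequence $\alpha$ over that alphabet defines a set $X_\alpha\subset\D_N^m$: start in state 1, read the digits using the successive tables, and accept if the state is final at all large levels. The sequence constructed above gives $X_\alpha=X$. Membership in $X_\alpha$ is a monadic second-order property of $\alpha$ and the digit sequences.

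An \emph{advice} consists of one such sequence for a set $U\subset\D_N$, one for each letter, and one for each of the relations $\Eq_\theta$, $\Rev_\theta$. Call it \emph{correct} if $U$ is infinite, the sets attached to the letters partition $U$, and the following holds. Identify $U$ with $\N$ by its order, so that the partition spells a word $u$. Then, for all $i,j,k,l$, the relations given by the advice satisfy
\begin{align*}
\Eq_\theta(i,j,k,l)\iff{}&(i=j\wedge k=l)\ \vee\\
&\bigl(i<j\wedge k<l\wedge u_i=\theta(u_k)\wedge\Eq_\theta(i+1,j,k+1,l)\bigr),\\
\Rev_\theta(i,j,k,l)\iff{}&(i=j\wedge k=l)\ \vee\\
&\bigl(i<j\wedge k<l\wedge u_i=\theta(u_{l-1})\wedge\Rev_\theta(i+1,j,k,l-1)\bigr).
\end{align*}
By induction on $j-i$, these equivalences force the relations to be the true relations of $u$. Every word with an $N$-presentation is spelled by a correct advice.

The statement that an advice is correct and that its word satisfies $\varphi$ is a monadic second-order formula, which we can write down. Apply B\"uchi's algorithm to it. If there is no solution, return the second statement. Otherwise there is an eventually periodic solution. For this solution, $U$ and its parts become regular languages once we write the digits from the highest nonzero one downwards. By Rigo's theorem its word is morphic, and we return the first statement.
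\end{proof}

It remains to construct presentations. The tool for this is a system of marked positions at all scales.

Fix an integer $G\ge4$ and put $R=40G$. Consider integers $\ell_t$ and sets $M_t\subset\N$ with
\[
\ell_0=1,\qquad 2\ell_t\le\ell_{t+1}\le G\ell_t,\qquad M_0=\N,\qquad M_t\cap[0,\ell_t)=\{0\}.
\]
The elements of $M_t$ are the \emph{marks of level $t$}. The \emph{type} of $m\in M_t$ records, for all $|y|\le R\ell_t$, the letter $u_{m+y}$ and the levels $s\le t$ for which $m+y\in M_s$. Negative positions carry a blank symbol. A run is \emph{long at level $t$} if its length is at least $\ell_t$ and its period $q$ is at most $\ell_t/G$. For such $q$, let $Q_t(q)$ be the number of the form $2^aq$ that lies in $[\ell_t,2\ell_t)$.

\begin{definition}
These data form a \emph{$(G,N)$-marking} of an aperiodic word $u$ if the following conditions hold for every $t$.
\begin{itemize}
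\item[(M1)] Any $G\ell_t$ consecutive positions include a mark of level $t$. Any $\ell_t$ consecutive positions include at most $N$ such marks.
\item[(M2)] The marks of level $t$ have at most $N$ types.
\item[(M3)] Let $[b,e)$ range over the long runs at level $t$, with period $q$, and let $m$ range over the marks of level $t$ within distance $R\ell_t$ of the run. Then the triple
\[
\bigl(q,\ (b-m)\bmod Q_t(q),\ (e-m)\bmod Q_t(q)\bigr)
\]
takes at most $N$ values.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:thin}
A word with a $(G,N)$-marking has an $N'$-presentation, where $N'$ is computable from $G$ and $N$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded by a computable function of $G$ and $N$, independently of the level.

\emph{The code of a position.} The \emph{parent} of $m\in M_t$ is the largest element of $M_{t+1}$ not exceeding $m$. Number the children of each mark from left to right, starting with 0. For $i\in\N=M_0$, let $i^{(t)}$ be its ancestor at level $t$, and let $d_t(i)$ be the number of $i^{(t)}$ as a child of $i^{(t+1)}$. By (M1) these digits are bounded, and
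\[
0\le i-i^{(t)}\le G(\ell_1+\dots+\ell_t)\le2G\ell_t.
\]
Once $\ell_t>i$ we have $i^{(t)}=0$ and $d_t(i)=0$. The parent maps are non-decreasing, so $i\mapsto(d_t(i))_t$ is increasing.

\emph{Certificates.} Fix a level $t$. Put $\ell=\ell_t$ and $B=2G\ell$, and write each position as $i=i'+\hat\imath$ with $i'=i^{(t)}$. Thus $|\hat\imath|\le B$.

To prove that a relation is thin, we describe a bounded set of \emph{certificates}. Each comes with a \emph{high test} on the high part and a \emph{low test} on the low part. A tuple must belong to the relation exactly when it passes both tests for some certificate. The tests may depend on $u$ and on the marking in any way.

Every certificate names a type for each argument. The high test checks that the high digits lead from 0 down to a mark $i'$ of that type. The type shows the whole tree of descendants of $i'$. So the low test can check that the low digits lead on to a position $i$. It then knows $\hat\imath$ and all letters within distance $20B$ of $i'$. This already deals with $\N$ and the sets $\{i\mid u_i=a\}$.

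Both remaining relations have the form
\begin{equation}\label{eq:match}
u[i,j)=v[k,l).
\end{equation}
For $\Eq_\theta$ take $v=\theta(u)$. For $\Rev_\theta$ take $v_y=\theta(u_{-y-1})$ for $y<0$, and replace the last two arguments $(k,l)$ by $(-l,-k)$. In that case the marks and runs of $v$ are the mirror images of those of $u$. We shall use only the bounds on the numbers of marks and types, condition (M3), and the bound $B$ on the absolute values of $\hat\imath,\hat\jmath,\hat k,\hat l$. All of these survive reflection. There are three kinds of certificates.

\emph{1. Short factors.} These certificates cover the tuples with $|j'-i'|\le10B$ and $|l'-k'|\le10B$. The certificate gives both differences, which take a bounded number of values by (M1) and (M2). The high test checks them. The low test now knows both factors and checks~\eqref{eq:match}.

Suppose that~\eqref{eq:match} holds for a tuple not covered so far, and call the common factor $w$. Then $|w|>8B$, and so
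\begin{equation}\label{eq:long}
j'-i'>6B,\qquad l'-k'>6B.
\end{equation}
From now on the high test also checks~\eqref{eq:long}. Call the first $3B$ letters of a factor its \emph{head} and the last $3B$ letters its \emph{tail}. The low test knows both. Call $u[i'+B,j'-B)$ and $v[k'+B,l'-B)$ the \emph{cores}. The high test knows these. Under~\eqref{eq:long}, each factor is covered by its head, core and tail, and the core overlaps each of the other two in at least $B$ letters.

\emph{2. The least period of $w$ exceeds $\ell/G$.} The certificate gives $\delta_1=\hat\imath-\hat k$ and $\delta_2=\hat\jmath-\hat l$. The low test checks these values, and checks that the heads agree and the tails agree. The high test checks that $k'-i'-\delta_1$ and $l'-j'-\delta_2$ are the same number $s$, and that
\[
u[i'+B,j'-B)=v[i'+B+s,j'-B+s).
\]
If both tests are passed, then $k=i+s$ and $l=j+s$, and~\eqref{eq:match} holds. Conversely, a tuple satisfying~\eqref{eq:match} passes both tests with its own $\delta_1,\delta_2$. We must show that these take a bounded number of values. By symmetry it is enough to treat $\delta_1$. Let $z=u[i+\ell,i+2\ell)$.

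Assume first that the least period of $z$ exceeds $\ell/G$. Fix the types of $i'$ and $k'$, and let $W,W'$ be the words that they show, indexed relative to the marks. Then $(\hat\imath,\hat k)$ belongs to the set of pairs $(x,y)\in[-B,B]^2$ such that
\[
W[x,x+3\ell)=W'[y,y+3\ell)
\]
and the least period of $W[x+\ell,x+2\ell)$ exceeds $\ell/G$. Take two such pairs $(x,y)$ and $(x_1,y_1)$ with $|x-x_1|,|y-y_1|\le\ell/(2G)$. The word $W[x+\ell,x+2\ell)$ occurs in $W'$ at $y+\ell$, and also at $y_1+\ell+x-x_1$. These positions are at most $\ell/G$ apart, so they coincide, that is, $x-y=x_1-y_1$. The square $[-B,B]^2$ is covered by a bounded number of squares of side $\ell/(2G)$. Hence $\delta_1$ takes a bounded number of values.

Assume next that the least period $q$ of $z$ is at most $\ell/G$. Then $z$ lies in a long run $[b,e)$ of $u$, and its copy lies in a long run $[b^*,e^*)$ of $v$, both of period $q$. As $q$ is not a period of $w$, we have $e<j$ or $b>i$. The letter that breaks the period is then inside $w$, so $e^*=e+s$ or $b^*=b+s$, respectively. Accordingly,
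\[
\delta_1=(e-i')-(e^*-k')\qquad\text{or}\qquad\delta_1=(b-i')-(b^*-k').
\]
By (M3), the pair $(q,\ \delta_1\bmod Q_t(q))$ takes a bounded number of values. Since $Q_t(q)\ge\ell$ and $|\delta_1|\le2B$, so does $\delta_1$.

\emph{3. The least period $q$ of $w$ is at most $\ell/G$.} The certificate gives $q$ and $\delta=(\hat\jmath-\hat\imath)-(\hat l-\hat k)$. The low test checks the value of $\delta$, checks that the heads agree, and checks that both heads and both tails have period $q$. The high test checks that $\delta=(l'-k')-(j'-i')$ and that both cores have period $q$. If both tests are passed, the two factors have the same length, the same first $q$ letters and the period $q$. Thus they are equal.

Conversely, a tuple satisfying~\eqref{eq:match} passes both tests with its own $q$ and $\delta$. The marks $i',j'$ are within distance $B$ of one long run of period $q$, and the same is true of $k',l'$. By (M3), the triple consisting of $q$ and the residues of $j'-i'$ and $l'-k'$ modulo $Q_t(q)$ takes a bounded number of values. Since $|\delta|\le4B$, so does $(q,\delta)$.
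\end{proof}

Linear complexity enters through the next lemma. When a scale $\ell$ is fixed, the \emph{$\rho$-window} of a position $m$ is the word $u_{m-\rho\ell}\cdots u_{m+\rho\ell}$, again with blanks at negative positions.

\begin{lemma}\label{lem:count}
Let $\C(n)\le Kn$ for all $n\ge1$, and let $\ell,G\ge1$ and $\rho\ge2$ be integers. Suppose that any two points of $S\subset\N$ are more than $\ell/G$ apart, and that the $2$-window of $m$ determines whether $m\in S$. Then the number of different $\rho$-windows of points of $S$ is at most $KG(2\rho+2)+G(\rho+1)+1$.
\end{lemma}

\begin{proof}
At most $G(\rho+1)+1$ points of $S$ are smaller than $(\rho+1)\ell$. For any other $m\in S$ and any integer $0\le j\le\ell/G$, consider the factor of length $(2\rho+2)\ell$ that starts at $m-\rho\ell-j$. It contains the $\rho$-window of $m$. If $(m,j)$ and $(m_1,j_1)$ give the same factor, then $m_1+j-j_1$ has the same $\rho$-window as $m$, so it lies in $S$. This forces $j=j_1$, and the windows of $m$ and $m_1$ coincide. Each window thus accounts for more than $\ell/G$ factors of length $(2\rho+2)\ell$, and different windows account for different factors.
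\end{proof}

\begin{lemma}\label{lem:mark}
A $K$-tame word has a $(G,N)$-marking with $G=2K+3$ and $N$ computable from $K$.
\end{lemma}

\begin{proof}
Here ``bounded'' means bounded by a computable function of $K$ and of the radius of the windows under discussion. Take $\ell_t=2^t$. There is no long run at level 0, and the conditions for $M_0=\N$ are immediate. Fix $t\ge1$ and put $\ell=\ell_t$.

The sum of $\Delta\C(n)$ over $\ell\le n<2\ell$ is at most $2K\ell$. We can therefore choose $n=n_t$ in this range with $\Delta\C(n)\le2K$. Then there are at most $2K$ right special factors of length $n$. The set $M_t$ consists of 0 and the following positions $m\ge\ell$:
\begin{itemize}
\item \emph{special marks}, for which $u[m,m+n)$ is right special and has least period greater than $\ell/G$;
\item \emph{grid marks}, which lie in a long run $[b,e)$ of period $q$ and satisfy $m\equiv b\pmod{Q_t(q)}$.
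\end{itemize}
By the theorem of Fine and Wilf, two different long runs overlap in fewer than $\ell/2$ positions. So their left ends are more than $\ell/2$ apart, and so are their right ends.

\emph{Condition (M1).} Let $x\in\N$. Two of the factors of length $n$ starting in $[x+3\ell,\ x+3\ell+\C(n)]$ coincide. If none of them were right special, $u$ would be eventually periodic. Hence a right special factor of length $n$ starts at some $y\in[x+3\ell,x+G\ell)$. Either $y$ is a special mark, or this factor lies in a long run, which then has a grid mark in $(y-2\ell,y]$. In both cases $[x,x+G\ell)$ contains a mark.

An interval of length $\ell$ meets a bounded number of long runs and contains at most one grid mark of each. Two special marks carrying the same factor are more than $\ell/G$ apart. This gives the second half of (M1).

\emph{Windows of marks.} Lemma~\ref{lem:count} applies to the set of occurrences of a fixed factor of length $n$ with least period greater than $\ell/G$. It also applies to the set of left ends of long runs. Indeed, $b$ is such an end exactly when $u[b,b+\ell)$ has least period $q\le\ell/G$ and $u_{b-1}\ne u_{b-1+q}$. In the same way it applies to the right ends. So the special marks and the ends of long runs have a bounded number of $\rho$-windows.

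In particular, the long runs have a bounded number of periods. By tameness they have a bounded number of lengths. The word $u_{b-\rho\ell}\cdots u_{e+\rho\ell}$ surrounding a long run $[b,e)$ is determined by $e-b$ and the windows of $b$ and $e$. It therefore takes a bounded number of values. Inside it, all grid marks of the run that are farther than $\rho\ell$ from both ends have the same window, because $q$ divides $Q_t(q)$. The other grid marks of the run are bounded in number. Hence the marks of level $t$ have a bounded number of $\rho$-windows.

\emph{Condition (M3).} Let $m\in M_t$ be within $R\ell$ of a long run $[b,e)$. The pair $(q,e-b)$ takes a bounded number of values, so it is enough to control one of the two residues. If $b$ or $e$ is within $(R+2)\ell$ of $m$, it is one of the boundedly many ends that can be read off the $(R+4)$-window of $m$. Then $b-m$ or $e-m$ takes a bounded number of values. Otherwise the run contains $[m-2\ell,m+2\ell]$. In that case $m$ is not 0, is not a special mark, and lies in no other long run. So it is a grid mark of this run, and $b-m\equiv0\pmod{Q_t(q)}$.

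\emph{Condition (M2).} Let $m\in M_t$ and $1\le s\le t$. Consider the marks of level $s$ within $R\ell$ of $m$. The $(R+3)$-window of $m$ determines the mark 0, the special marks, and the grid marks of the runs that start at or after $m-(R+1)\ell$. Any other run that contributes a grid mark contains $[m-(R+1)\ell,\ m-R\ell]$. It is therefore long at level $t$, and there is at most one such run. Its period $q$ and its extent inside the window are visible. As $Q_s(q)$ divides $Q_t(q)$, its grid marks at all the levels $s$ are determined by $(b-m)\bmod Q_t(q)$. The type of $m$ is thus determined by a window and a residue, each of which takes a bounded number of values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:mark} and~\ref{lem:thin}, we can compute from $K$ a number $N$ such that every $K$-tame word has an $N$-presentation. For (i), apply Lemma~\ref{lem:advice} to $\chi\wedge\neg\varphi$. The first answer says that some word satisfying $\chi$ violates $\varphi$. The second says that none does, because all words satisfying $\chi$ are $K$-tame. For (ii), apply the lemma to the given sentence. The second answer would be false, so the first one is true.
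\end{proof}

\section{Examples of classes with decidable theory}\label{sec:examples}

Linear complexity is not itself phrased in our logic, but the following condition is. Say that $u$ has \emph{at most $k$ branches} if, among any $k+1$ left special factors, one is a prefix of another.

\begin{lemma}\label{lem:branch}
An aperiodic word on $r$ letters with at most $k$ branches is $K$-tame for $K=2kr(k+2)$.
\end{lemma}

\begin{proof}
There are at most $k$ left special factors of each length. Hence $\Delta\C(n)\le k(r-1)$, and $\C(n)\le krn$ for $n\ge1$.

Fix $q$, and call $u[e-q,e+1)$ the \emph{ending} of a run $[b,e)$ of period $q$. The factor $u[e-q,e)$ is right special, since it extends both by $u_e$ and by $u_{e-q}\ne u_e$. So there are at most $2\Delta\C(q)\le2kr$ endings.

Consider the runs with a given ending. If $[b,e)$ is one of them, $b>0$, and there is a longer one, then $u[b,e+1)$ is left special. It is preceded by $u_{b-1}$ here, and by the different letter $u_{b-1+q}$ in the longer run. Such a word does not have period $q$, whereas all its proper prefixes do. So none of these words is a proper prefix of another, and there are at most $k$ of them. Allowing for the greatest length and for a run starting at 0, we get at most $k+2$ lengths for each ending.
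\end{proof}

By Theorem~\ref{thm:main}, the aperiodic words over $\A$ with at most $k$ branches therefore have a decidable theory. The same holds for every subclass defined by a sentence. If a sentence fails somewhere in such a subclass, part (ii) of the theorem shows that it fails for a morphic member. The first three examples below thus prove Corollary~\ref{cor:classes}.

\paragraph{1. Arnoux--Rauzy words.}
These are the recurrent words on $r$ letters that have, for each length, exactly one left special and one right special factor, each with $r$ extensions. A prefix of a left special factor is left special. So having exactly one of each length means that there are arbitrarily long ones and that there is at most one branch. The same applies on the right. The class is therefore defined by a sentence, and we may take $k=1$.

\paragraph{2. Complementation-symmetric sequences.}
These are the binary words with $\C(n)=2n$ for $n\ge1$ whose language is invariant under the exchange of letters. The invariance is expressed with $\Eq_\theta$ and implies recurrence. Given the invariance, the complexity condition says that exactly one left special factor of each positive length begins with 0. This is expressed as in the first example, and we may take $k=2$.

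\paragraph{3. Dendric words and interval exchanges.}
The \emph{extension graph} of a factor $w$ is the bipartite graph on its left and right extension letters in which $a$ is joined to $b$ when $awb$ is a factor. A uniformly recurrent word on $r$ letters is \emph{dendric} if all these graphs are trees. There are finitely many possible graphs, so this is a sentence. Let $\lambda(w)$ be the number of left extensions of $w$, minus one. Counting the edges of the tree gives $\lambda(w)=\sum_b\lambda(wb)$, where $b$ runs over the right extensions. Hence the sum of $\lambda$ over any set of factors, none a prefix of another, is at most $r-1$. A dendric word thus has at most $r-1$ branches. It is aperiodic, since $\Delta\C(n)=r-1$.

An interval exchange is \emph{regular} if the orbits of its interior division points are infinite and disjoint. This includes the exchanges with rationally independent lengths and irreducible permutation treated in~\cite{BMP}. We say that a word codes the exchange if it has the same language as the natural coding. Ferenczi and Zamboni~\cite{FZ} characterized these words, see~\cite{BDD} for the formulation used here. They are the dendric words whose extension graphs have no crossing edges when the left letters are placed in the order of the intervals after the exchange, and the right letters in the order before it. For a given permutation this is again a sentence.

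For the symmetric permutation, the main result of~\cite[Section~4]{BMP} gives one palindrome of each even length and $r$ of each odd length. This follows from the sentence saying that every palindromic factor $p$ has exactly one extension $apa$. For each $r$, that sentence is one instance of the decision problem solved by Corollary~\ref{cor:classes}.

\paragraph{4. Words of linear complexity with bounded powers.}
Suppose that $\C(n)\le Kn$ and that $u$ contains no $p$-th power. The left ends of the runs of period $q$ are more than $q$ apart. Lemma~\ref{lem:count}, with $\ell=q$ and $G=1$, bounds the number of their $(p+1)$-windows independently of $q$. Each window shows the length of its run, so $u$ is tame. This covers all aperiodic linearly recurrent words. It also covers every word of linear complexity that avoids a pattern. By Theorem~\ref{thm:main}(ii), a pattern avoided by a word of linear complexity is avoided by a morphic word over the same alphabet.

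\section{Fixed points of primitive substitutions}\label{sec:subst}

For a fixed point of a substitution the marks need not be constructed, because the substitution supplies them. The words coding $\beta$-integers for non-integer Parry numbers $\beta$, whether Pisot or not, are of this kind.

\begin{proof}[Proof of Theorem~\ref{thm:subst}]
Replacing $\sigma$ by a power, we may assume that $|\sigma(a)|\ge2$ for all letters $a$. Put
\[
\ell_t=\min_a|\sigma^t(a)|,\qquad M_t=\bigl\{\,|\sigma^t(x[0,n))|\ \big|\ n\in\N\,\bigr\}.
\]
Then $\ell_{t+1}\ge2\ell_t$. By primitivity, all lengths $|\sigma^t(a)|$ are at most a constant multiple of $\ell_t$. So $\ell_{t+1}\le G\ell_t$ and (M1) hold for large $G$. The word $u$ is aperiodic and linearly recurrent, so its powers are bounded~\cite{DHS}. For large $G$ there are therefore no long runs, and (M3) is empty. The type of the mark $|\sigma^t(x[0,n))|$ is determined by the letters of $x$ within distance $R+1$ of $n$, which gives (M2). By Lemma~\ref{lem:thin}, $u$ has an $N$-presentation for some $N$.

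The code of positions in that lemma is here the Dumont--Thomas numeration~\cite{DT}. Read the digits from the highest one, starting at the letter $x_0$, and let the digit $d$ lead from $a$ to the letter of $\sigma(a)$ with index $d$, counted from 0. The valid codes are those that can be read in this way, and the code of $i$ ends at $x_i$. So the set $U$ of codes and its partition by letters are given by an explicit finite automaton.

For $N=1,2,\dots$, use B\"uchi's algorithm to look for advice describing $\Eq_\theta$ and $\Rev_\theta$ that satisfies the recursions of Lemma~\ref{lem:advice} on this $U$. The search terminates, and it returns an eventually periodic advice. This gives finite automata for all the basic relations. Regular languages are effectively closed under Boolean operations and projection. For every formula we can therefore construct an automaton recognizing the tuples that satisfy it. In particular, we can decide sentences such as~\eqref{eq:rich}.

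The \emph{defect} $D(u)$ is the supremum over $n$ of $n+1$ minus the number of different palindromes in $u[0,n)$. By~\cite{DJP}, it equals the number of $j>0$ for which the condition in~\eqref{eq:rich} fails. These $j$ form a regular set, whose cardinality we can compute.
\end{proof}

This settles the equality question for the words of Theorem~\ref{thm:subst}. Closure under reversal can be tested. When it holds, the Brlek--Reutenauer identity, proved in~\cite{BPS}, states that
\[
\sum_{n\ge0}\bigl(\Delta\C(n)+2-\P(n)-\P(n+1)\bigr)=2D(u).
\]
The terms are non-negative and computable. So we can decide whether~\eqref{eq:bmp} is strict for infinitely many $n$. If it is not, we can list all $n$ for which it is strict, by adding terms until the sum reaches $2D(u)$.

\section{Words with undecidable theory}\label{sec:limits}

We use two undecidability results. The first-order theory of $\N$ with addition and the set of squares is undecidable~\cite{Pu}. So is the theory of $\N$ with addition and the two sets $\{k^n\}_n$, $\{l^n\}_n$, when $k,l\ge2$ are multiplicatively independent~\cite{HS}.

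\begin{proposition}
\begin{itemize}
\item[(i)] Let $u$ be the fixed point of the primitive substitution $\sigma(0)=000011$, $\sigma(1)=0111$. Its theory becomes undecidable when the relation $j-i=l-k$ is added.
\item[(ii)] Some morphic word has an undecidable theory.
\item[(iii)] There is a sentence satisfied by exactly one word, such that this word has linear complexity and an undecidable theory.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The new relation defines addition. We claim that the nonempty words $w$ such that $w^4$ is a prefix of $u$ are exactly the words $\sigma^n(0)$. These have the property because $u$ begins with $0000$. Conversely, if $w$ contains no 1, then $w=0$. Otherwise $w$ begins with $00001$, which occurs in $u=\sigma(u)$ only at the start of a block $\sigma(0)$. Hence $w=\sigma(w')$ for a shorter word $w'$. As $\{\sigma(0),\sigma(1)\}$ is a prefix code, $(w')^4$ is a prefix of $u$, and the claim follows by induction.

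The set of lengths $L_n=|\sigma^n(0)|$ is therefore definable, and so is its successor relation. The matrix of $\sigma$ has eigenvalues 5 and 2, and $L_n=(4\cdot5^n-2^n)/3$. Since
\[
L_{n+1}-2L_n=4\cdot5^n,\qquad L_{n+1}-5L_n=2^n,
\]
the powers of 5 and the powers of 2 are definable.

For the other two parts, let $S$ be an infinite set of positive integers, and let $u_S$ be the product of the words $ba^m$, $m\in S$, in increasing order. The factors $a^m$ under concatenation form a definable copy of $(\N,+)$. In it, $S$ is defined by the condition that $ba^mb$ is a factor.

(ii) Take for $S$ the positive squares. The substitution
\[
s\mapsto sxb,\quad x\mapsto xyyz,\quad y\mapsto yz,\quad z\mapsto z,\quad b\mapsto b
\]
sends $x$ in $n$ steps to a word of length $(n+1)^2$. Mapping $s,b$ to $b$ and $x,y,z$ to $a$ turns its fixed point into $u_S$.

(iii) Take for $S$ the powers of 2 and of 3. A factor of length $n$ either contains at most one $b$ or starts before position $7n$, so $\C(n)\le9n$. One sentence says that a word has the form $u_S$ for some $S$. Another says that $S$ consists of 1, the doubles of those of its elements that are even or equal to 1, and the triples of its odd elements. Together they determine the word. The powers of 2 and of 3 are separated within $S$ by parity.
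\end{proof}

Part (i) shows that the method of addition cannot reach all primitive substitutions. Part (ii) shows that Theorem~\ref{thm:subst} fails without primitivity. Part (iii) shows that Theorem~\ref{thm:main}(i) fails if tameness is weakened to linear complexity.

\section{Conclusions}

Equality in~\eqref{eq:bmp} is a first-order property of factors. We have shown that all such properties are decidable for the families of Corollary~\ref{cor:classes}, simultaneously for all values of their continuous parameters, and for each aperiodic fixed point of a primitive substitution. In those families, a statement that fails at all already fails for a morphic word. The algorithms rest on B\"uchi's theorem. We make no claim about their efficiency and have not implemented them.

The logic does not speak of the functions $\P$ and $\C$ directly, since it cannot compare lengths. We do not know whether the Arnoux--Rauzy words or the interval exchange codings keep a decidable theory when addition is allowed, as the sturmian words do by Theorem~\ref{thm:sturm}. We also leave open whether richness alone is decidable for all morphic words, whose full theory can be undecidable.

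\end{document}
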